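\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Betti}{Betti}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
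\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\subjclass{20M14, 13F65, 13P10, 13D02}
\keywords{universally free numerical semigroup, toric ideal, complete intersection, circuits, Markov basis, universal Gr\"obner basis, Graver basis}

\begin{document}

\title[Nested toric ideals]{Nested toric ideals, universally free semigroups and circuit semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the affine semigroups, of any dimension, such that every initial ideal of their toric ideal is a complete intersection, and we compute all their toric bases. In dimension at most two, they are exactly the semigroups in which every circuit is a minimal binomial; this fails in dimension three. In particular, we obtain all universally free numerical semigroups, which had been classified only in embedding dimension three, and we prove the four conjectures about them posed by Garc\'ia-Marco, Garc\'ia-S\'anchez, Ojeda and Tatakis.

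We also show that a numerical semigroup whose toric ideal is generated by circuits is free, and we characterize these semigroups by an arithmetic condition on their generators. This answers a question of the same authors and solves a problem of Garc\'ia-Marco and Tatakis.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_1,\ldots,a_n)$ be a list of nonzero vectors of $\N^m$, and let $\K$ be a field. Grade $\K[\x]=\K[x_1,\ldots,x_n]$ by $\deg x_i=a_i$. The \emph{toric ideal} $I_A$ is generated by the differences of monomials of equal degree. Its height is the rank of the lattice
\[ L_A=\{u\in\Z^n \mid u_1a_1+\cdots+u_na_n=0\}. \]
We call this rank the \emph{codimension} of $A$, and the rank of the group spanned by $A$ its \emph{dimension}. The ideal is a \emph{complete intersection} when its minimal number of generators $\mu(I_A)$ equals its height.

If the $a_i$ are relatively prime positive integers, they generate a \emph{numerical semigroup} $\mS=\langle A\rangle$. Suppose that they generate it minimally. Then $\mS$ is \emph{free for the arrangement} $(a_1,\ldots,a_n)$ if
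\[ \lcm\big(a_i,\gcd(a_{i+1},\ldots,a_n)\big)\in\langle a_{i+1},\ldots,a_n\rangle \quad\text{for all } i<n. \]
It is \emph{free} if this holds for some arrangement, and \emph{universally free} if it holds for all of them. Garc\'ia-Marco and Tatakis \cite[Theorem 4.7]{GT} proved that $\mS$ is free exactly when some initial ideal of $I_A$ is a complete intersection. Garc\'ia-Marco, Garc\'ia-S\'anchez, Ojeda and Tatakis \cite[Theorem 3.17]{GGOT} proved that it is universally free exactly when all of them are. (Statement numbers for \cite{GGOT} refer to its version of March 2023.)

The main classification in \cite{GGOT}, Theorem 4.2, concerns $n=3$. It lists the universally free semigroups and computes their circuits $\mC_A$, universal Gr\"obner basis $\mU_A$, universal Markov basis $\mM_A$ and Graver basis $\Gr_A$. For larger $n$, these bases were known for the semigroups with a unique Betti degree \cite{GOR} and, by \cite[Theorem 3.21]{GGOT}, for the Betti divisible semigroups of \cite{GH}. Conjectures 3.15, 3.18, 5.4 and 5.5 of \cite{GGOT} propose characterizations of universal freeness for every $n$. The second one, about the ideals minimally generated by each of their reduced Gr\"obner bases, is still listed as a conjecture in \cite{GMT}, where the analogous property is characterized for toric ideals of graphs.

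A related problem is to decide when $I_A$ is generated by circuits; see \cite{BJT,MV} for general toric ideals. For numerical semigroups it was posed in \cite[Open problem 5.4]{GT} and solved for $n=3$ in \cite[Proposition 3.25]{GGOT}. Question 3.27 of \cite{GGOT} asks whether these \emph{circuit semigroups} are free, or at least complete intersections.

This paper settles all of these problems, and carries the classification to affine semigroups of arbitrary dimension. It is arranged in the following way.

Section \ref{sec:bases} collects the facts about toric bases that we use.

In Section \ref{sec:nested} we introduce \emph{nested} lists, whose relations are built by repeatedly identifying coprime monomials. Theorem \ref{th:bases} gives their toric bases and all their reduced Gr\"obner bases. Our main result, Theorem \ref{th:main}, states that
\[ A \text{ is nested} \iff \text{all initial ideals of } I_A \text{ are complete intersections}, \]
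and that this happens exactly when $I_A$ is a complete intersection with $\mC_A\subseteq\mM_A$. In dimension at most two the inclusion $\mC_A\subseteq\mM_A$ alone suffices, and this bound is sharp.

In Section \ref{sec:uf} we specialize to numerical semigroups and prove the four conjectures (Theorem \ref{th:uf}). The universally free semigroups correspond bijectively to certain weighted rooted trees. They are recognized by a simple test: among any three generators, two of the three pairwise least common multiples agree.

In Section \ref{sec:circuit} we prove, by a homological argument, that circuit semigroups are free, and we characterize them (Theorem \ref{th:circuit}). We also give a negative answer to \cite[Question 3.28]{GGOT}. Section \ref{sec:conclusion} summarizes how the various families are related.

\section{Toric bases}\label{sec:bases}

We identify $u\in L_A$ with the binomial $\x^{u^+}-\x^{u^-}$, whose degree we write $\deg u$. In toric bases, opposite binomials are not distinguished. For $b\in\N^m$, let $|b|$ be the sum of its entries. We put $\fm=\langle x_1,\ldots,x_n\rangle$.

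A \emph{circuit} is a nonzero $u\in L_A$ with minimal support and relatively prime entries. We say that $v$ is \emph{conformal} to $u$ if $v^+\le u^+$ and $v^-\le u^-$. The \emph{Graver basis} consists of the nonzero $u\in L_A$ to which no vector of $L_A\setminus\{0,u\}$ is conformal. The \emph{universal Gr\"obner basis} is the union of the reduced Gr\"obner bases of $I_A$. A \emph{Markov basis} is a minimal generating set of $I_A$ made of binomials. The \emph{universal Markov basis} is the union of the Markov bases. Its elements are called \emph{minimal binomials}, and their degrees form the set $\Betti(A)$ of \emph{Betti degrees}.

Two monomials of the same degree are \emph{adjacent} if they have a common variable. The following facts are standard; see \cite[Chapter 4]{ST}, \cite{CKT} and \cite[Section 2]{GT}.

\begin{prop}\label{pr:basic}\leavevmode
\begin{itemize}
\item[(a)] $\mC_A\subseteq\mU_A\subseteq\Gr_A$ and $\mM_A\subseteq\Gr_A$. Each circuit lies in a reduced lexicographic Gr\"obner basis, namely for an order that eliminates the variables outside its support.
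\item[(b)] A binomial of $I_A$ is minimal if and only if it is not in $\fm I_A$, if and only if its two terms are not joined by a chain of adjacent monomials.
\item[(c)] If $B$ is a sublist of $A$, then $\mC_B$ consists of the circuits of $A$ supported on $B$. If $\mC_A\subseteq\mM_A$, then $\mC_B\subseteq\mM_B$.
\end{itemize}
\end{prop}

The next lemma is also well known, and we include its short proof.

\begin{lem}\label{lm:span}
The circuits span the lattice $L_A$.
\end{lem}

\begin{proof}
Fix a prime $\ell$ and coordinates on the $\Q$-span of $A$. Among the sets of indices $\beta$ giving a basis of this span, choose one whose determinant has least $\ell$-adic valuation. By Cramer's rule, each $a_j$ with $j\notin\beta$ is a $\Z_{(\ell)}$-combination of that basis. Hence the circuit supported in $\beta\cup\{j\}$ has $j$th entry prime to $\ell$. A vector of $L_A\otimes\Q$ is determined by its entries outside $\beta$, so these circuits span $L_A\otimes\Z_{(\ell)}$. This holds for every $\ell$.
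\end{proof}

When the $a_i$ are positive integers there is one circuit for each pair $i\ne j$. It is the difference of the powers of $x_i$ and $x_j$ of degree $\lcm(a_i,a_j)$. In this case we use Delorme's gluing \cite{D} in the following form; see \cite[Proposition 3.1]{GGOT}.

\begin{prop}\label{pr:glue}
Let $a_1,\ldots,a_n$ be positive integers and $b=\lcm(a_1,\gcd(a_2,\ldots,a_n))$. If $P$ is a monomial of degree $b$ in $x_2,\ldots,x_n$, then a Markov basis of $I_{(a_2,\ldots,a_n)}$ together with $x_1^{b/a_1}-P$ is a Markov basis of $I_A$.
\end{prop}

\section{Nested toric ideals}\label{sec:nested}

\subsection{Nested systems and their toric bases}

The construction below is a restricted kind of iterated gluing. Treating a monomial as a single variable is also the idea behind the bouquets of \cite{PTV}.

\begin{defn}
A \emph{nested system} $\mN$ on $x_1,\ldots,x_n$ is a sequence of $h\ge0$ steps. At the start, the \emph{available symbols} are $x_1,\ldots,x_n$. Step $j$ consists of $r_j\ge2$ nonconstant, pairwise coprime monomials $P_{j1},\ldots,P_{jr_j}$ in the available symbols, called its \emph{branches}. After this step the symbols occurring in these branches are no longer available, and a new symbol $z_j$ becomes available.

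An \emph{expansion} of a monomial in the symbols is obtained by replacing factors $z_j$, one at a time, by branches of step $j$, until only $x_1,\ldots,x_n$ remain. Different factors $z_j$ may be replaced by different branches. Put
\[ \mE(\mN)=\{E-F \mid E,F \text{ are expansions of two different branches of one step}\}, \]
and let $L(\mN)\subseteq\Z^n$ be the lattice spanned by $\mE(\mN)$. The list $A$ is \emph{nested}, with system $\mN$, if $L_A=L(\mN)$.
\end{defn}

If some branch equals a symbol $z_i$, we may delete step $i$ and put its branches in place of that branch. This does not change $\mE(\mN)$. So we may always assume that $\mN$ is \emph{reduced}, meaning that no branch equals a symbol $z_i$.

A \emph{selection} $\sigma$ chooses a branch $P_{j\sigma(j)}$ at each step $j$. We write $P^\sigma$ for the expansion of $P$ that uses only selected branches, and we put
\[ \mG_\sigma=\{P_{jk}^\sigma-z_j^\sigma \mid 1\le j\le h,\ k\ne\sigma(j)\},\qquad \mP(\mN)=\bigcup_\sigma\mG_\sigma. \]

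Our inductions remove the first step. Let its branches be $\x^{p_1},\ldots,\x^{p_r}$, and let $W$ index the variables that do not occur in them. The other steps form a system $\mN'$ on $z=z_1$ and the $x_i$ with $i\in W$. Define
\[ \pi\colon \Z p_1\oplus\cdots\oplus\Z p_r\oplus\Z^W\to\Z e_z\oplus\Z^W,\qquad \sum_k s_kp_k+w\mapsto\Big(\sum_k s_k\Big)e_z+w. \]
The binomials of the first step span $\ker\pi$, and $\pi$ maps those of the other steps onto $\mE(\mN')$. Therefore
\begin{equation}\label{eq:pi}
L(\mN)=\pi^{-1}\big(L(\mN')\big).
\end{equation}
In particular, $L(\mN)$ has rank $\sum_j(r_j-1)$. Moreover, if $A$ is nested with system $\mN$, then the list $A'$ formed by $\deg\x^{p_1}$ and the $a_i$ with $i\in W$ is nested with system $\mN'$.

\begin{thm}\label{th:bases}
Let $A$ be nested with reduced system $\mN$.
\begin{itemize}
\item[(a)] $\Gr_A=\mM_A=\mE(\mN)$.
\item[(b)] The reduced Gr\"obner bases of $I_A$ are the sets $\mG_\sigma$, with leading terms $P_{jk}^\sigma$. There are exactly $r_1\cdots r_h$ initial ideals, and all are complete intersections.
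\item[(c)] $\mC_A=\mU_A=\mP(\mN)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) We first prove $\Gr_A\subseteq\mE(\mN)$ by induction on $h$, the case $h=0$ being trivial. Let $u=\sum s_kp_k+w\in\Gr_A$. If $s_k>0>s_l$, then $p_k-p_l$ is conformal to $u$, so it equals $u$. Otherwise we may assume that all $s_k\ge0$, and then $\pi(u)\neq0$. Let $s'e_z+w'\in L_{A'}$ be nonzero and conformal to $\pi(u)$. Choose $0\le s_k'\le s_k$ with sum $s'$. By \eqref{eq:pi}, $\sum s_k'p_k+w'$ lies in $L_A$. It is conformal to $u$, so it equals $u$. Hence $\pi(u)\in\Gr_{A'}\subseteq\mE(\mN')$. Since $u$ arises from $\pi(u)$ by replacing $s_k$ of the factors $z$ by $\x^{p_k}$ for each $k$, we get $u\in\mE(\mN)$. In particular, $\mE(\mN)$ generates $I_A$.

Now choose any expansions $E_{jk}$ of the branches $P_{jk}$ and any indices $k_j$, and consider the binomials
\begin{equation}\label{eq:markov}
E_{jk}-E_{jk_j}\qquad(1\le j\le h,\ k\ne k_j).
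\end{equation}
By induction on $j$, all expansions of $z_j$ are congruent modulo the binomials \eqref{eq:markov} of steps $1,\ldots,j$. So these binomials generate $I_A$. Their number is the height of $I_A$, so they form a Markov basis. Thus $\mE(\mN)\subseteq\mM_A\subseteq\Gr_A$.

(b) Fix a selection $\sigma$. Each variable $x_i$ starts a chain of symbols $x_i,z_{j_1},z_{j_2},\ldots$, in which every symbol occurs in a branch of the step that creates the next one. The variable divides $P_{jk}^\sigma$ exactly when $P_{jk}$ is a branch on this chain and all earlier branches on it are selected. Consequently:
\begin{itemize}
\item[(i)] the monomials $P_{jk}^\sigma$ with $k\neq\sigma(j)$ are pairwise coprime;
\item[(ii)] if $P_{lk}^\sigma$, with $k\ne\sigma(l)$, shares a variable with $z_j^\sigma$, then $l>j$ and $P_{lk}$ contains a symbol $z_{j'}$ with $z_j^\sigma\mid z_{j'}^\sigma$.
\end{itemize}
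In case (ii) we have $P_{lk}\ne z_{j'}$ because $\mN$ is reduced, so $P_{lk}^\sigma$ is a proper multiple of $z_j^\sigma$ and cannot divide it.

Given a monomial order, choose $\sigma(1),\sigma(2),\ldots$ in turn so that $z_j^\sigma$ is the least of the monomials $P_{jk}^\sigma$. The set $\mG_\sigma$ is of the form \eqref{eq:markov}, so it generates $I_A$. By (i) it is a Gr\"obner basis whose leading terms form a regular sequence, and by (ii) it is reduced.

Conversely, given $\sigma$, list first the variables of the $P_{1k}^\sigma$ with $k\ne\sigma(1)$, then those of the $P_{2k}^\sigma$ with $k\neq\sigma(2)$, and so on, and finally the remaining ones. By (ii), the resulting lexicographic order yields $\sigma$. Finally, if $\sigma$ and $\tau$ first differ at step $j$, then $z_j^\sigma$ is a standard monomial for $\sigma$ and a leading term for $\tau$. So their initial ideals differ.

(c) By (b) we have $\mC_A\subseteq\mU_A=\mP(\mN)$. An element of $\mP(\mN)$ is either some $p_k-p_l$, or of the form $sp_k+w$ with $se_z+w\in\mP(\mN')$. In the second case $se_z+w$ is a circuit of $A'$ by induction. In both cases \eqref{eq:pi} shows that the only vectors of $L_A$ supported within its support are its integer multiples. Hence it is a circuit.
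\end{proof}

\begin{ex}
The list $A=((15,0),(10,0),(0,5),(12,1))$ is nested, with steps $(x_1^2,x_2^3)$ and $(z_1^2x_3,x_4^5)$. Its Graver basis is
\[ \{x_1^2-x_2^3,\ \ x_1^4x_3-x_4^5,\ \ x_2^6x_3-x_4^5,\ \ x_1^2x_2^3x_3-x_4^5\}. \]
The first three binomials are the circuits, and there are four initial ideals.
\end{ex}

\begin{rem}
One can read off which systems occur. Put $\kappa(x_i)=1$, $\kappa(\prod y^{e_y})=\gcd_y(e_y\kappa(y))$ and $\kappa(z_j)=\prod_k\kappa(P_{jk})$. The group $\Z^n/L(\mN)$ is built from copies of $\Z$ by direct sums and amalgamations. Amalgamate two free abelian groups along elements that are $\kappa_1$ and $\kappa_2$ times a primitive element. The result is torsion-free exactly when $\gcd(\kappa_1,\kappa_2)=1$, and the common element is then $\kappa_1\kappa_2$ times a primitive one. Also $L(\mN)\cap\N^n=\{0\}$ by \eqref{eq:pi}. Hence $L(\mN)$ is of the form $L_A$ if and only if, at each step $j$, the numbers $\kappa(P_{jk})$ are pairwise coprime.
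\end{rem}

\subsection{Sublists of codimension two}

That the conditions on toric bases pass to sublists was observed in \cite{GT,GGOT}. We shall see that codimension two already decides everything. Say that $A$ has \emph{property} (T) if every sublist $B$ of codimension two satisfies:
\begin{itemize}
\item[(T1)] $\mC_B\subseteq\mM_B$;
\item[(T2)] if $B$ has more than two circuits, then two of them have the same degree.
\end{itemize}

\begin{lem}\label{lm:T}
Suppose that $\mC_A\subseteq\mM_A$. If $I_A$ is a complete intersection, or if $A$ has dimension at most two, then $A$ has property \textup{(T)}.
\end{lem}

\begin{proof}
Proposition \ref{pr:basic}(c) gives (T1). Let $B$ be a sublist of codimension two with at least three circuits.

Suppose that $I_A$ is a complete intersection, with Markov basis $f_1,\ldots,f_c$. These vectors form a basis of $L_A$, so each $g\in L_A$ is uniquely $\sum\lambda_j(g)f_j$. The two terms of $g$ are connected by a sequence of moves $\pm f_j$ through monomials of degree $\deg g$, and $\lambda_j(g)$ is the net number of uses of $f_j$. Hence $\lambda_j(g)\neq0$ implies $\deg g-\deg f_j\in\N^m$. Also, the binomial $g$ is congruent modulo $\fm I_A$ to the sum of the $\lambda_j(g)f_j$ with $\deg f_j=\deg g$.

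Take three circuits $g_1,g_2,g_3$ of $B$, with $|\deg g_1|$ largest. Since $g_1\in\mM_A$, there is a $j$ with $\deg f_j=\deg g_1$ and $\lambda_j(g_1)\ne0$. As $g_1\in\Q g_2+\Q g_3$, we may assume that $\lambda_j(g_2)\ne0$. Then $\deg g_2-\deg g_1\in\N^m$, and the two degrees are equal.

Suppose now that $A$ has dimension at most two. Discard the elements of $B$ that lie in no circuit of $B$. Then $B$ consists of three vectors on one ray, or of four vectors spanning a plane. In the latter case they occupy at least three rays, since two pairs of parallel vectors have only two circuits.

Assume first that some ray strictly between two others contains a single vector $a_i$ of $B$. Then there are two circuits $x_i^c-P$ and $x_i^{c'}-P'$ such that $P$ and $P'$ have a common variable. If $c<c'$, then $x_i^{c'-c}P$ is adjacent to both terms of the second circuit, which is impossible. By symmetry $c=c'$, so the degrees agree.

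In the remaining cases there are pairwise coprime monomials $M_1,M_2,M_3$, with degrees on one ray, such that the three circuits have the form $M_i^c-M_j^{c'}$. Indeed, for three parallel vectors we take the three variables. If $a_1,a_2$ are parallel and lie between $a_3$ and $a_4$, we take $x_1$, $x_2$ and the least nonconstant monomial in $x_3,x_4$ with degree on their ray. Suppose that the circuits have distinct degrees, the largest being that of $M_1^c-M_2^{c'}$. The other two circuits show that each of $M_1^c$ and $M_2^{c'}$ is adjacent to a multiple of $M_3$. This contradicts Proposition \ref{pr:basic}(b).
\end{proof}

In codimension two the monomials of a given degree are the lattice points of a polygon. This point of view comes from \cite{PS}; see also \cite{Sull}.

\begin{lem}\label{lm:triangle}
Let $B$ have codimension two and satisfy \textup{(T1)} and \textup{(T2)}. Let $f$ be a circuit of $B$ with $|\deg f|$ least, and let $W$ be the complement of $\supp f$ in $B$. Then $L_B\subseteq\Z f^+\oplus\Z f^-\oplus\Z^W$.
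\end{lem}

\begin{proof}
If $B$ has just two circuits, their supports are disjoint, since eliminating a common coordinate would give a third. They then form a basis of $L_B$, and the claim is clear.

Otherwise there are two circuits $g,g'$ of the same degree $b$. Consider the convex polygon $\Pi=\{y\in\mathbb R_{\ge0}^B \mid \sum y_ia_i=b\}$. Its points supported in $\supp g$ form the segment $[g^+,g^-]$, which is therefore a side. The same holds for $g'$. Every side is the zero set in $\Pi$ of a coordinate, and every coordinate vanishes at $g^+$ or at $g^-$. So every side contains $g^+$ or $g^-$, and $\Pi$ is a triangle. After changing signs, its vertices are $u,u',v$ with $g=u-v$ and $g'=u'-v$.

An interior lattice point of $\Pi$ would give a monomial adjacent to both terms of $g$, so there is none. The sides $[u,v]$ and $[u',v]$ contain no lattice points besides their ends. Write $u-u'=k(p-q)$, where $k\ge1$, the vectors $p,q\ge0$ have disjoint supports, and $p-q$ has relatively prime entries. The triangle with vertices $v$, $u$ and $u-(p-q)$ has no other lattice points. Hence $g$ and $p-q$ form a basis of $L_B$. With $s=\min(u,u')$, taken coordinatewise, we have
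\[ u=kp+s,\qquad u'=kq+s. \]

{\it Claim: the support of $s$ is disjoint from those of $p$ and $q$.}

Suppose that $s_i>0$ and $p_i>0$. Write $u_i/p_i=\nu/\lambda$ in lowest terms, so that $\nu>k\lambda\geq1$. The vector $\gamma=\lambda g-\nu(p-q)$ is primitive in $L_B$ and has $\gamma_i=0$, so it is a circuit. Since $\supp g\not\subseteq\supp g'$, there is a $j$ with $u_j>0=u_j'$. Then $s_j=0$, $p_j>0$ and $\gamma_j=(\lambda k-\nu)p_j<0$. Moreover, $\gamma^+\ge\nu q\ge2q$. Thus the monomial with exponent $\gamma^+-q+p$ is adjacent to both terms of $\gamma$, against (T1). The argument for $q$ is symmetric, and the claim follows.

So $p,q,s,v$ have pairwise disjoint supports, the circuits of $B$ are $p-q$, $g$ and $g'$, and $L_B\subseteq\Z p\oplus\Z q\oplus\Z s\oplus\Z v$. If $k>1$ or $s\ne0$, then $f=\pm(p-q)$. If $k=1$ and $s=0$, then $f$ is the difference of two of $p,q,v$. In both cases the lemma follows.
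\end{proof}

\begin{prop}\label{pr:Tnested}
A list with property \textup{(T)} is nested.
\end{prop}

\begin{proof}
We use induction on the codimension of $A$; in codimension zero take the empty system. Let $f=p-q$ be a circuit with $|\deg f|$ least, where $p=f^+$ and $q=f^-$. Let $W$ be the complement of its support, and put $\Gamma=\Z p\oplus\Z q\oplus\Z^W$. By Lemma \ref{lm:triangle}, $L_B\subseteq\Gamma$ for every sublist $B$ of codimension two containing $\supp f$. We show that $L_A\subseteq\Gamma$.

Pick $i\in\supp f$ and extend $\supp f\setminus\{i\}$ to a set $\beta$ indexing a basis of the span of $A$. The sublists indexed by $\beta\cup\{i,j\}$, with $j\notin\beta\cup\{i\}$, have codimension two. Their lattices, together with $f$, span $L_A\otimes\Q$. Hence $L_A\subseteq\Gamma\otimes\Q$.

Let $g\neq\pm f$ be a circuit. Its support does not contain $\supp f$, so after possibly exchanging $p$ and $q$ we have $g=\alpha p+w$, with $\alpha\in\Q$ and $w\in\Z^W$. If $\alpha=0$, then $g\in\Gamma$. Otherwise, any vector of $L_A$ supported in $\supp f\cup\supp g$ becomes supported in $\supp g$ after adding a rational multiple of $f$. So this union indexes a sublist of codimension two, and again $g\in\Gamma$. Lemma \ref{lm:span} now gives $L_A\subseteq\Gamma$.

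Let $A'$ consist of $\deg f$, with a new variable $z$, and the $a_i$ with $i\in W$. Then $L_A=\pi^{-1}(L_{A'})$, where $\pi(sp+s'q+w)=(s+s')e_z+w$, so the codimension drops by one. The substitution $z\mapsto\x^p$ sends each sublist $B'$ of $A'$ to a sublist $B$ of $A$ that avoids $\supp q$. Since $L_A\subseteq\Gamma$, it identifies $L_{B'}$ with $L_B$, preserving circuits and degrees. For the same reason it gives a bijection between the monomials of $B'$ and of $B$ in the degree of a circuit, and this bijection preserves adjacency. By Proposition \ref{pr:basic}(b), $A'$ has property (T).

By induction $A'$ is nested. Place the step $(\x^p,\x^q)$ in front of its system. By \eqref{eq:pi}, the result is a system for $A$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{th:main}
For a list $A$ of nonzero vectors of $\N^m$, the following are equivalent:
\begin{itemize}
\item[(a)] $A$ is nested.
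\item[(b)] Every initial ideal of $I_A$ is a complete intersection.
\item[(c)] Every lexicographic initial ideal of $I_A$ is a complete intersection.
\item[(d)] $I_A$ is a complete intersection and $\mC_A\subseteq\mM_A$.
\item[(e)] $I_A$ is a complete intersection and $\mM_A=\Gr_A$.
\item[(f)] Every sublist of $A$ of codimension two is nested.
\end{itemize}
If $A$ has dimension at most two, they are also equivalent to each of the following:
\begin{itemize}
\item[(g)] $\mC_A\subseteq\mM_A$.
\item[(h)] $\mM_A=\Gr_A$.
\item[(i)] $\mu(I_A)=\mu(\operatorname{in}_\prec(I_A))$ for every monomial order $\prec$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{th:bases}, (a) implies (b), (e), (h) and (i). Clearly (b) implies (c). Under (c), every reduced lexicographic Gr\"obner basis has as many elements as the height of $I_A$, so it is a Markov basis. Then (d) follows from Proposition \ref{pr:basic}(a). The same proposition shows that (e) implies (d), and that each of (h) and (i) implies (g).

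By Lemma \ref{lm:T} and Proposition \ref{pr:Tnested}, (d) implies (T), and (T) implies (a). In dimension at most two they also show that (g) implies (a). Finally, we now know that being nested is equivalent to (T), which is a condition on the sublists of codimension two. This gives the equivalence of (a) and (f).
\end{proof}

The bound on the dimension cannot be improved, even for simplicial semigroups.

\begin{ex}\label{ex:dim3}
Let $A=(e_1,e_2,2e_3,e_1+e_3,e_2+e_3)$ in $\N^3$. The lattice $L_A$ consists of the vectors $(-i,-j,-(i+j)/2,i,j)$ with $i+j$ even. The lines $i=0$, $j=0$ and $i+j=0$ cut the plane into six cones. The lattice points of each cone are generated by those of $\pm(2,0)$, $\pm(0,2)$, $\pm(1,1)$, $\pm(1,-1)$ that lie in it. So the Graver basis is
\[ \{x_4^2-x_1^2x_3,\ \ x_5^2-x_2^2x_3,\ \ x_4x_5-x_1x_2x_3,\ \ x_2x_4-x_1x_5\}. \]
Each of the four degrees contains only two monomials, which are coprime. Hence this set is the only Markov basis and the only reduced Gr\"obner basis. Conditions (g), (h) and (i) hold, but $I_A$ has height two and is not a complete intersection.
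\end{ex}

\section{Universally free numerical semigroups with arbitrary embedding dimension}\label{sec:uf}

\begin{defn}
An \emph{admissible tree} $T$ is a finite rooted tree in which every internal vertex has at least two children, together with an integer weight $\ge2$ on each edge. The weights of two edges must be coprime unless the edges lie on a common path starting at the root. For a vertex $v$, let $\ell_v$ be the product of the weights of all edges that are \emph{not} on the path from the root to $v$. Put $A(T)=\{\ell_u \mid u \text{ is a leaf}\}$.
\end{defn}

The edges whose weights are divisible by a given prime lie on the path to a single leaf, so $\gcd A(T)=1$. The weight of the edge ending at a leaf $u$ divides $\ell_{u'}$ for all other leaves $u'$, so it does not divide $\ell_u$. Thus $A(T)$ minimally generates a numerical semigroup. If $v$ is the lowest common ancestor of vertices $u$ and $u'$, then $\ell_v/\ell_u$ and $\ell_v/\ell_{u'}$ are coprime. Hence
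\begin{equation}\label{eq:lca}
\lcm(\ell_u,\ell_{u'})=\ell_v.
\end{equation}

\begin{thm}\label{th:uf}
Let $\mS$ be a numerical semigroup minimally generated by $A=\{a_1,\ldots,a_n\}$, with $n\ge2$. The following are equivalent:
\begin{itemize}
\item[(a)] $\mS$ is universally free.
\item[(b)] For any three elements $a,b,c\in A$, two of $\lcm(a,b)$, $\lcm(a,c)$, $\lcm(b,c)$ are equal.
\item[(c)] $A=A(T)$ for an admissible tree $T$.
\item[(d)] $\mC_A\subseteq\mM_A$.
\item[(e)] $\mM_A=\Gr_A$.
\item[(f)] $\mC_A=\mU_A$.
\item[(g)] $\mu(I_A)=\mu(\operatorname{in}_\prec(I_A))$ for every monomial order $\prec$.
\item[(h)] There is a partition of $A$ into nonempty sets $B,C$ with $\lcm(\gcd B,\gcd C)=\lcm A$, such that $\langle B/\gcd B\rangle$ and $\langle C/\gcd C\rangle$ are universally free.
\end{itemize}
In this case $T$ is unique up to isomorphism, and $A$ is nested with the following reduced system. The symbols are the vertices of $T$. Each internal vertex is created by a step whose branches are the $y^k$, where $y$ is a child joined to it by an edge of weight $k$.
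\end{thm}

\begin{proof}
By Theorem \ref{th:main}, each of (d), (e) and (g) is equivalent to $A$ being nested. They imply (f) by Theorem \ref{th:bases}. Conversely, as noted in \cite[Proposition 5.3]{GGOT}, under (f) every initial ideal is generated by powers of variables. It is then a complete intersection, so $A$ is nested.

(a)$\Rightarrow$(d). This is \cite[Proposition 3.14]{GGOT}: put $a_i,a_j$ last in an arrangement and apply Proposition \ref{pr:glue} repeatedly.

(d)$\Rightarrow$(c). Take a reduced system for $A$. Every element of $\mP(\mN)=\mC_A$ involves just two variables, so every branch is a power $y^k$ of one symbol. Every pair of variables supports a circuit, so only one symbol is available at the end. The system therefore comes from a weighted rooted tree $T$ in the way described in the statement. Each weight is at least $2$, because the system is reduced when $y=z_j$, and because $A$ is minimal when $y=x_i$.

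Let $x_i,x_j$ be leaves with lowest common ancestor $v$. Their circuit is $x_i^{K_i}-x_j^{K_j}$, where $K_i$ and $K_j$ are the products of the weights on the paths from $v$ to them. So $\gcd(K_i,K_j)=1$, and it follows that $T$ is admissible. Moreover, $a_i/a_j=K_j/K_i=\ell_{x_i}/\ell_{x_j}$. Both $A$ and $A(T)$ have greatest common divisor $1$, so they are equal.

(c)$\Rightarrow$(b). Among the lowest common ancestors of the pairs formed from three leaves, two coincide. Apply \eqref{eq:lca}.

(b)$\Rightarrow$(a). If two of the three numbers in (b) are equal, the third divides them. So for fixed $a\in A$, the numbers $\lcm(a,b)$ with $b\neq a$ form a chain under divisibility. For nonempty $B\subseteq A\setminus\{a\}$, distributivity gives $\lcm(a,\gcd B)=\gcd_{b\in B}\lcm(a,b)$. This is one of the numbers $\lcm(a,b)$, so it lies in $\langle B\rangle$.

We have shown that (a)--(g) are equivalent, and we use this for subsets of $A$ below.

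(b)$\Rightarrow$(h). Let $\ell$ be the largest of the $\lcm(a_i,a_j)$ with $i\ne j$. By (b), the relation ``$a=b$ or $\lcm(a,b)<\ell$'' is an equivalence relation, and it has at least two classes. Let $B$ be one class and $C=A\setminus B$. Then $\lcm(b,c)=\ell$ for all $b\in B$ and $c\in C$. Hence $\lcm A=\ell$, and distributivity gives $\lcm(\gcd B,\gcd C)=\ell$. Both $B$ and $C$ inherit (b).

(h)$\Rightarrow$(b). For $b\in B$ and $c\in C$, the number $\lcm(b,c)$ is a multiple of $\lcm(\gcd B,\gcd C)$ and divides $\lcm A$. So it equals $\lcm A$. This proves (b) for the triples that meet both parts. The other triples satisfy it by hypothesis.

Finally, by \eqref{eq:lca}, the sets of generators lying below the internal vertices of $T$ are the sets $\{c\in A \mid \lcm(a,c)\le\lcm(a,b)\}$ with $a\ne b$. Their least common multiples are the $\ell_v$, and the weights are quotients of consecutive $\ell_v$. So $A$ determines $T$.
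\end{proof}

The equivalence of (a) with (d), with (g), with (d)--(f) and with (h) proves Conjectures 3.15, 3.18, 5.4 and 5.5 of \cite{GGOT}, respectively. Theorem \ref{th:bases} now gives $\mC_A=\mU_A$ and $\mM_A=\Gr_A$ explicitly. For $n=3$ there are two shapes of tree, and one recovers \cite[Theorem 4.2]{GGOT}.

That theorem also describes the set $\Cr_A$ of \emph{critical binomials}. These are the $x_i^{c_i}-P\in I_A$ with $x_i\nmid P$ and $c_i>0$ least possible, and they are always minimal \cite[Proposition 2.2]{GGOT}. Recall that $\mS$ is \emph{Betti divisible} if $\Betti(A)$ is a chain under divisibility. We obtain a converse to the equality $\Cr_A=\Gr_A$ of \cite[Theorem 3.21]{GGOT}.

\begin{cor}\label{cor:critical}
If $A=A(T)$, then $\Cr_A$ consists of the elements of $\mE(\mN)$ for which one of the two branches is a power of a leaf. A numerical semigroup with minimal generating set $A$ satisfies $\Cr_A=\Gr_A$ if and only if it is Betti divisible.
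\end{cor}

\begin{proof}
The least power of $x_i$ that is a term of an element of $\mM_A=\mE(\mN)$ is the branch containing $x_i$. This gives the first assertion.

Each of the two conditions in the second assertion implies that $\mM_A=\Gr_A$; for Betti divisibility this is \cite[Theorem 3.21]{GGOT}. So we may assume that $A=A(T)$. By the first assertion, $\Cr_A=\Gr_A$ exactly when no vertex has two internal children, that is, when the internal vertices lie on one path from the root. The Betti degrees are the $\ell_v$ with $v$ internal. By \eqref{eq:lca}, they form a chain exactly in the same case.
\end{proof}

\begin{ex}\label{ex:tree}
Let the root have two children, joined to it with weights $11$ and $13$. Attach two leaves with weights $7,5$ to the first, and two leaves with weights $3,2$ to the second. Then $A(T)=\{390,546,770,1155\}$, the semigroup of \cite[Example 3.13]{GGOT}. The steps are $(x_1^7,x_2^5)$, $(x_3^3,x_4^2)$ and $(z_1^{11},z_2^{13})$. So the Graver basis has $1+1+12\cdot14=170$ elements and there are $2^3$ initial ideals. This agrees with the computer calculations in \cite[Example 5.2]{GGOT}.
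\end{ex}

\section{Circuit numerical semigroups}\label{sec:circuit}

In this section all rings are finitely generated, positively graded $\K$-algebras, and all modules are graded. We use two classical results, applied after localizing at the homogeneous maximal ideal $\fm$ of a ring $Q$. Let $M\ne0$ be a finitely generated $Q$-module of finite projective dimension.
\begin{itemize}
\item The Auslander--Buchsbaum formula \cite[Theorem 1.3.3]{BH} states that $\operatorname{pd}_QM=\operatorname{depth}Q-\operatorname{depth}M$.
\item Nagata's theorem (\cite[\S27]{Na}, \cite[Theorem 2.2.3]{Av}) states that if $f\in\fm\setminus\fm^2$ is a nonzerodivisor of $Q$ and $fM=0$, then $M$ has finite projective dimension over $Q/\langle f\rangle$.
\end{itemize}

\begin{lem}\label{lm:free}
Let $Q=D\otimes_\K C$ with $\dim D=1$, and let $\varphi\colon Q\to\K[t]$ be a graded homomorphism with $\varphi(D)\ne\K$. If $R=\varphi(Q)$ has finite projective dimension over $Q$, then $R$ is a free $D$-module of finite rank.
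\end{lem}

\begin{proof}
The ring $\K[t]$ is finite over $D$. So $R$ is a finitely generated $D$-module, and it has depth one. Since $Q$ is free over $D$, we have $\operatorname{pd}_DR<\infty$. Hence $\operatorname{pd}_DR=\operatorname{depth}D-1\le0$.
\end{proof}

To allow an induction, we replace the polynomial ring by a tensor product of semigroup rings. Let $S_1,\ldots,S_n$ be nonzero submonoids of $\N$, and put
\[ Q=\K[S_1]\otimes\cdots\otimes\K[S_n]\subseteq\K[t_1,\ldots,t_n],\qquad\deg t_i=1. \]
Let $\varphi\colon Q\to\K[t]$ be induced by $t_i\mapsto t$, and put $J=\ker\varphi$ and $R=Q/J$. A \emph{link} is an element $t_i^w-t_j^w$ with $i\neq j$ and $0<w\in S_i\cap S_j$.

\begin{prop}\label{pr:links}
Suppose that $J$ is generated by a finite set $\mG$ of links and that $\operatorname{pd}_QR<\infty$. Then $J$ is generated by $n-1$ elements of $\mG$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ we have $J=0$, so let $n\ge2$. Every $t_i$ occurs in some link of $\mG$. Otherwise the substitution $t_i\mapsto0$, $t_j\mapsto t$ for $j\ne i$ would kill $J$, although it kills no link involving $t_i$. Let $S_i'\subseteq S_i$ be generated by the degrees of the links of $\mG$ that involve $t_i$.

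{\it Step 1: we may assume that $S_i=S_i'$ for all $i$.}

We replace one factor at a time. Write $Q=D\otimes C$ with $D=\K[S_i]$, and put
\[ D'=\K[S_i'],\qquad Q'=D'\otimes C,\qquad M=Q'/\mG Q'. \]
Then $R=M\otimes_{D'}D$. By Lemma \ref{lm:free}, $R$ is free over $D$, say of rank $\rho$. We now descend this freeness to $M$; the argument is an easy graded case of descent of flatness along a finite extension \cite{Fe}.

The space $M\otimes_{D'}\K=R\otimes_D\K$ has dimension $\rho$. By the graded Nakayama lemma there is a surjection $\psi\colon(D')^\rho\to M$. Tensoring with $D$ gives a surjection $D^\rho\to R$ between free modules of the same rank, which must be bijective. Its restriction to $(D')^\rho\subseteq D^\rho$ is $\psi$ followed by $M\to R$. Hence $\psi$ is bijective and $M\to R$ is injective. In other words, $M$ is free over $D'$ and $\mG$ generates the kernel of $\varphi|_{Q'}$.

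Let $F$ be the minimal free resolution of $M$ over $Q'$. It is also a resolution of the free $D'$-module $M$ by free $D'$-modules. So $F\otimes_{D'}D$ is a resolution of $R$ over $Q$, and it is again minimal. Therefore $F$ is finite, and $Q'$ satisfies the hypotheses of the proposition. A subset of $\mG$ that generates $\mG Q'$ also generates $J=\mG Q$. This completes Step 1.

{\it Step 2: contracting a link.}

Let $f$ be a link of least degree in $\mG$, say $f=t_1^w-t_2^w$. By Step 1, $w$ is the least positive degree occurring in $Q$, so $f\notin\fm^2$. Since $Q$ is a domain, Nagata's theorem shows that $R$ has finite projective dimension over
\[ Q/\langle f\rangle=D\otimes\K[S_3]\otimes\cdots\otimes\K[S_n],\qquad\text{where now } D=\big(\K[S_1]\otimes\K[S_2]\big)/\langle f\rangle. \]
The ring $D$ has dimension one, so $R$ is free over $D$ by Lemma \ref{lm:free}. In particular $D\to R$ is injective, which means that $D=\K[S_1+S_2]$.

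Thus $Q/\langle f\rangle$ is the ring attached to the $n-1$ monoids $S_1+S_2,S_3,\ldots,S_n$. The corresponding kernel is $J/\langle f\rangle$, and each element of $\mG$ maps to a link or to zero. By induction, $J/\langle f\rangle$ is generated by the images of $n-2$ elements of $\mG$. Together with $f$, these elements generate $J$.
\end{proof}

\begin{thm}\label{th:circuit}
Let $a_1,\ldots,a_n$ be relatively prime positive integers. The following are equivalent:
\begin{itemize}
\item[(a)] $I_A$ is generated by circuits.
\item[(b)] $I_A$ is generated by $n-1$ circuits.
\item[(c)] There is a tree $G$ on $\{1,\ldots,n\}$ with $\prod_{\{i,j\}\in E(G)}\lcm(a_i,a_j)=a_1\cdots a_n$.
\item[(d)] There is a tree $G$ on $\{1,\ldots,n\}$ such that $a_k$ divides $\lcm(a_i,a_j)$ whenever $k$ lies on the path from $i$ to $j$.
\item[(e)] After a rearrangement, for each $i<n$ there is a $j>i$ with
\[ \lcm\big(a_i,\gcd(a_{i+1},\ldots,a_n)\big)=\lcm(a_i,a_j). \]
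\end{itemize}
In particular, every circuit numerical semigroup is free and is a complete intersection.
\end{thm}

\begin{proof}
Take $S_i=\N a_i$ and $x_i=t_i^{a_i}$. Then $Q=\K[\x]$, $J=I_A$, and the circuits are links. By Hilbert's syzygy theorem, Proposition \ref{pr:links} applies and shows that (a) implies (b). The converse is trivial, and (e) implies (b) by Proposition \ref{pr:glue}.

For a tree $G$, let $L_G\subseteq L_A$ be spanned by the circuits of its edges. Under (b), the $n-1$ circuits span $L_A$, so their supports form a connected graph on $n$ vertices. This graph is a tree $G$ with $L_G=L_A$. We show that the equality $L_G=L_A$ is equivalent to the conditions on $G$ in (c) and in (d), and that it implies (e).

Deleting the last coordinate embeds $L_A$ in $\Z^{n-1}$ with index $a_n$, since $\gcd A=1$. Root $G$ at $n$, and let $i'$ denote the parent of $i$. The image of $L_G$ has a triangular basis, so its index is $\prod_{i<n}\lcm(a_i,a_{i'})/a_i$. Hence
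\begin{equation}\label{eq:index}
[L_A:L_G]=\frac{\prod_{\{i,j\}\in E(G)}\lcm(a_i,a_j)}{a_1\cdots a_n},
\end{equation}
which deals with (c).

The circuit of the pair $i,j$ is $\lcm(a_i,a_j)(e_i/a_i-e_j/a_j)$. It is the sum of the suitably oriented circuits of the edges $\{k,l\}$ on the path from $i$ to $j$, with coefficients $\lcm(a_i,a_j)/\lcm(a_k,a_l)$. So it lies in $L_G$ exactly when every $a_k$ on the path divides $\lcm(a_i,a_j)$. By Lemma \ref{lm:span}, this deals with (d).

Finally, suppose that $L_G=L_A$, and number the vertices so that $1$ is a leaf, with neighbor $j$. The integers $u_1a_1$ with $u\in L_A$ are the multiples of $\lcm(a_1,\gcd(a_2,\ldots,a_n))$. Those with $u\in L_G$ are the multiples of $\lcm(a_1,a_j)$. So these two numbers are equal. Comparing the vectors with $u_1=0$ gives $L_{G-1}=L_{(a_2,\ldots,a_n)}$, and repeating the argument gives (e).
\end{proof}

By \eqref{eq:index}, the product in (c) is never smaller than $a_1\cdots a_n$. So it suffices to test one minimum spanning tree for the weights $\lcm(a_i,a_j)$. Circuit semigroups can therefore be recognized in polynomial time.

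Question 3.28 of \cite{GGOT} asks whether $I_A$ must be generated by circuits when $\Betti(A)$ equals $\{\lcm(a_i,a_j)\mid i\ne j\}$. It need not be.

\begin{ex}
Let $N=7\cdot11\cdot13\cdot17$ and
\[ A=\Big(4N,\ 5N,\ 6N,\ \frac{10N}{7},\ \frac{20N}{11},\ \frac{30N}{13},\ \frac{60N}{17}\Big). \]
The first three generators have Markov basis $\{x_1^3-x_3^2,\ x_2^2-x_1x_3\}$. Adding the others one at a time, Proposition \ref{pr:glue} completes it with
\[ x_4^7-x_2^2,\qquad x_5^{11}-x_2^4,\qquad x_6^{13}-x_2^6,\qquad x_7^{17}-x_2^{12}. \]
Thus $\Betti(A)=\{10N,12N,20N,30N,60N\}$. No $a_i$ is a Betti degree, so $A$ is a minimal generating set. The pairwise least common multiples of $A$ are $N$ times those of $4,5,6,10,20,30,60$, and they form the same set $\Betti(A)$. However, no term of a circuit divides $x_1x_3$. Hence $x_2^2-x_1x_3$ is not in the ideal generated by the circuits.
\end{ex}

\section{Conclusion}\label{sec:conclusion}

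For numerical semigroups, the four families defined by $\mM_A=\Gr_A$, by $\mC_A=\mU_A$, by $\mC_A\subseteq\mM_A$ and by universal freeness coincide. The families compared in \cite[Section 5]{GGOT} therefore form a single chain, which ends inside the free semigroups:
\[ \{\text{Betti divisible}\}\subsetneq\{\text{universally free}\}\subsetneq\{\text{circuit}\}\subsetneq\{\text{free}\}. \]
The inclusions are strict because of Example \ref{ex:tree}, $\langle4,6,9\rangle$ and $\langle4,5,6\rangle$, respectively.

In higher dimension, Theorem \ref{th:main} describes the condition $\mC_A\subseteq\mM_A$ for complete intersections and in dimension two. We do not classify the remaining lists that satisfy it. They include Example \ref{ex:dim3} and, more generally, all strongly robust toric ideals that are not complete intersections; see \cite{PTV,Sull}.

\end{document}
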